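\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Homb}{\mathcal{H}om}
\newcommand{\End}{\operatorname{End}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Lefschetz formula for arbitrary symmetries of matrix factorizations}
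\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend Polishchuk's holomorphic Lefschetz formula for matrix factorizations from diagonal symmetries in characteristic zero to all endomorphisms preserving the potential, over any field. The fixed scheme may be non-reduced and of any dimension, and all terms of the formula are explicit. For isolated, possibly degenerate, fixed points we prove a version over regular local rings, including those of mixed characteristic. We also find the optimal form of the accompanying divisibility theorem for every symmetry of finite order in characteristic zero.
\end{abstract}
\maketitle

Let $F$ be an endofunctor of a smooth proper dg-category. Morphisms $\alpha:A\to F(A)$ and $\beta:F(B)\to B$ induce an operator $(F,\alpha,\beta)_*$ on $\Hom(A,B)$. Polishchuk \cite{P} proved that its supertrace is obtained by pairing two classes in twisted Hochschild homology. He computed these classes and the pairing for matrix factorizations of an isolated singularity $w\in R=k[[x_1,\ldots,x_n]]$, in the case where $k$ has characteristic zero and $F$ comes from a diagonal linear symmetry $t=(t_1,\ldots,t_n)$ of $w$. When no $t_i$ equals $1$, the outcome is the theorem stated in the introduction of \cite{P}:
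\begin{equation}\label{P-eq}
\str\bigl((t^*,\alpha,\beta)_*,\Hom(A,B)\bigr)=\frac{\str(\alpha|_0)\,\str(\beta|_0)}{\prod_i(1-t_i)}.
\end{equation}
In this paper we remove the restrictions on the symmetry and on the field.

Let $k$ be any field and let $g$ be any local $k$-algebra endomorphism of $R$ with $g(w)=w$. We write a matrix factorization of $w$ as $E=(U\ot R,\de)$, with $U$ a finite-dimensional superspace, so that $g^*E=(U\ot R,g(\de))$. For closed morphisms $\alpha:A\to g^*A$ and $\beta:g^*B\to B$ of the same parity, the operator $(g^*,\alpha,\beta)_*$ is $c\mapsto(-1)^{|\alpha||c|}\beta\,g(c)\,\alpha$. For a power series $h$, or a matrix of power series, set
$$\De_ih(u,v)=\frac{h(v_1,\ldots,v_{i-1},u_i,\ldots,u_n)-h(v_1,\ldots,v_i,u_{i+1},\ldots,u_n)}{u_i-v_i},$$
and abbreviate $\De_ih=\De_ih(g(x),x)$. Let $\La=R[\theta_1,\ldots,\theta_n]$ be the exterior algebra, and let $\int:\La\to R$ take the coefficient of $\theta_n\cdots\theta_1$. Let $d_g$ be the odd $R$-linear derivation with $d_g\theta_i=x_i-g(x_i)$. The element $\eta=\sum_i\De_iw\cdot\theta_i$ satisfies $d_g\eta=w-g(w)=0$, so we have two $\Z/2$-graded complexes
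$$K^\pm=(\La,\ d_g\pm\eta).$$
Our local terms are
$$\tau(\beta)=\str(\beta P_B)\in K^+,\qquad\tau'(\alpha)=\str(P_A^{-1}\alpha)\in K^-,$$
where
$$P_E=(1+\theta_1\De_1\de)\cdots(1+\theta_n\De_n\de)\in\La\ot\End(U).$$

The fixed points of $g$ on the critical scheme of $w$ are cut out by the ideal $J$ generated by all $x_j-g(x_j)$ and $\De_jw$. Indeed, $\De_jw\equiv\pa_jw$ modulo the $x_i-g(x_i)$. If $R/J$ is finite-dimensional, choose a system of parameters $f_1,\ldots,f_n$ in $J$ and put
$$L_i=\sum_j\Bigl(a_{ij}\theta_j+b_{ij}\frac{\pa}{\pa\theta_j}\Bigr),\quad\text{where}\quad f_i=\sum_j\bigl(a_{ij}(x_j-g(x_j))+b_{ij}\De_jw\bigr).$$

\begin{thm}\label{main-thm}
Assume that $\Hom(A,B)$ and $R/J$ are finite-dimensional (both conditions are automatic if $w$ is an isolated singularity). Then
$$\langle b,a\rangle_g=\Res\begin{bmatrix}\int(L_n\cdots L_1b)\,a\ dx\\ f_1,\ldots,f_n\end{bmatrix}$$
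is a perfect pairing $H(K^+)\ot H(K^-)\to k$ which does not depend on the choices. The elements $\tau(\beta)$ and $\tau'(\alpha)$ are cycles, and
$$\str\bigl((g^*,\alpha,\beta)_*,\Hom(A,B)\bigr)=\langle\tau(\beta),\tau'(\alpha)\rangle_g.$$
\end{thm}

Without the assumption on $J$ the supertrace is still given by an explicit residue (Proposition \ref{trace-prop}). For linear $g$, diagonalizable or not, the formula takes a short closed form (Corollary \ref{closed-cor}).

For isolated fixed points no ground field is needed. Let $(R,\mg,k)$ be any regular local ring, with regular parameters $x_1,\ldots,x_n$, and let $g$ be a local endomorphism acting trivially on $k$. Write $g(x_i)=\sum_j\Gamma_{ij}x_j$, and let $I_g$ be the ideal generated by all $a-g(a)$, $a\in R$. The trace of a $g$-semilinear operator on a module $H$ of finite length will mean the sum of its traces on the $k$-vector spaces $\mg^jH/\mg^{j+1}H$.

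\begin{thm}\label{local-thm}
Let $w\in R$ be fixed by $g$, and assume that $\Hom(A,B)$ has finite length. Then $\mg$ annihilates $\det(1-\Gamma)$ in $R/I_g$, and in this ring
$$\str(\alpha)\,\str(\beta)=\str\bigl((g^*,\alpha,\beta)_*,\Hom(A,B)\bigr)\cdot\det(1-\Gamma).$$
Suppose that $R/I_g$ has finite length and that $g$ fixes pointwise a subring mapping onto $k$. Then $\det(1-\Gamma)\ne0$ in $R/I_g$, so this identity determines the supertrace.
\end{thm}

Formula \eqref{P-eq} is a special case of the situation $I_g=\mg$. In \cite[Sec.\ 3.4]{P} it is used to show that, if $t$ has prime order and an isolated fixed point, then the class of the fiber $A|_0$ of an equivariant matrix factorization lies in the $\lceil n/2\rceil$-th power of the augmentation ideal. We determine the exact answer for all symmetries of finite order.

Let $k$ be algebraically closed of characteristic zero, and let a cyclic group $G$ of order $N$ act on $R=k[[x_1,\ldots,x_n]]$ by $k$-algebra automorphisms. Identify the representation ring $R(G)$ with $\Z[T]/(T^N-1)$, where $T$ is a faithful character. For $d\mid N$, let $G_d$ be the subgroup of order $d$, let $n_d$ be the dimension of its fixed locus, and let $\Phi_d$ be the $d$-th cyclotomic polynomial. The denominator of \eqref{P-eq}, viewed in $R(G)$, generates the same ideal as $\prod_d\Phi_d(T)^{n_d}$.

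\begin{thm}\label{div-thm}
(i) Let $w\in\mg^2$ be any $G$-invariant potential, and let $c_d$ be the height of the Jacobian ideal of the restriction of $w$ to the fixed locus of $G_d$. For every $G$-equivariant matrix factorization $A$ of $w$, the class $[A|_0]\in R(G)$ is divisible by
$$\prod_{d\mid N}\Phi_d(T)^{\lceil c_d/2\rceil}.$$
If $w$ is an isolated singularity then $c_d=n_d$.

(ii) This is optimal for every action of $G$. As $w$ runs over the invariant isolated singularities, the classes $[A|_0]$ generate the principal ideal of $\prod_{d\mid N}\Phi_d(T)^{\lceil n_d/2\rceil}$.
\end{thm}

Let us describe the relation to earlier work. For $g=\id$, Theorem \ref{main-thm} is the Cardy condition of Polishchuk and Vaintrob \cite{PV}. Dyckerhoff and Murfet \cite{DM} proved it using homotopies and residues, and Carqueville and Murfet \cite{CM} proved it over any ground ring. Proposition \ref{trace-prop} is a twisted version of the trace formula of \cite{DM}, and ordered products of difference derivatives occur in the adjunction formulas of \cite{CM}. The complexes $K^\pm$ are restrictions to the graph of $g$ of the Koszul kernel used in \cite{PV,P}, so they model the twisted Hochschild homology. Our proof does not use the categorical formalism, and we do not compare our normalizations with the abstract ones. For vector bundles, the residue at a degenerate isolated fixed point goes back to Toledo \cite{Tol}.

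Theorem \ref{div-thm} is stronger than what \eqref{P-eq} gives (Example \ref{nine-ex}). Its proof uses the $K$-theory of the Milnor fiber, which was applied to matrix factorizations by Buchweitz and van Straten \cite{BvS} and, equivariantly, by Brown and Dyckerhoff \cite{BD}. A similar connectivity argument on projective hypersurfaces was used by Dhillon, Ramanathan and Visscher \cite{DRV} to obtain divisibility of the ranks of Ulrich bundles.

\medskip\noindent
{\it Convention}. Tensor products and commutators follow the Koszul sign rule. We write $\Homb$ for complexes of morphisms and $\Hom$ for their total cohomology. The supertrace on $\La\ot\End(U)$ is $\str(\omega\ot m)=\omega\,\str(m)$. Except in Section \ref{local-sec}, $R=k[[x_1,\ldots,x_n]]$, and $\mg$ is its maximal ideal.

\section{Residues and traces}

\subsection{Lifting to local cohomology}

Let $\mathcal E=H^n_\mg(R)$. A system of parameters $f=(f_1,\ldots,f_n)$ is a regular sequence. Hence the modules $\mathcal E_j=H^j_{(f_1,\ldots,f_j)}(R)$ fit into exact sequences
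\begin{equation}\label{Ej-eq}
0\to\mathcal E_{j-1}\to\mathcal E_{j-1}[f_j^{-1}]\to\mathcal E_j\to0,
\end{equation}
with $\mathcal E_0=R$ and $\mathcal E_n=\mathcal E$. We denote by $[a/f]\in\mathcal E$ the image of $a/(f_1\cdots f_n)$.

We use the standard properties of these generalized fractions (see \cite[\S7]{Lip}). If $f'=Sf$ is another system of parameters, where $S$ is a matrix, then $[a/f]=[\det(S)a/f']$. The morphism $\mathcal E[-n]\to R$ in $D^b(R)$ obtained by splicing the sequences \eqref{Ej-eq} is the canonical morphism $\mathbf R\Gamma_\mg(R)\to R$, up to a sign depending only on $n$. In particular it is independent of $f$. Finally, the residue is the functional on $\mathcal E$ sending $[a/x_1^N,\ldots,x_n^N]$ to the coefficient of $(x_1\cdots x_n)^{N-1}$ in $a$.

Call a $\Z/2$-graded complex $(M,d)$ of finite free $R$-modules {\it admissible} if its cohomology has finite length. Since $R$ is regular, such a complex is contractible at every non-maximal prime. So $\Hom(M,M)$ has finite length, and there exist a system of parameters $f$ and odd $R$-linear operators $\la_i$ with $[d,\la_i]=f_i$.

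\begin{lem}\label{iota-lem}
The map $c\mapsto[\la_n\cdots\la_1c/f]$ induces an isomorphism
$$\iota:H(M)\to H(M\ot\mathcal E),$$
inverse to the composition of the connecting maps of \eqref{Ej-eq}. It is independent of $f$ and of the $\la_i$, and it commutes with even $R$-linear chain maps between admissible complexes.
\end{lem}

\begin{proof}
The operator $\la_j/f_j$ contracts $M\ot\mathcal E_{j-1}[f_j^{-1}]$. Hence the connecting map $H(M\ot\mathcal E_j)\to H(M\ot\mathcal E_{j-1})$ is bijective. The map $v\mapsto\la_jv/f_j$ from $M\ot\mathcal E_{j-1}$ to $M\ot\mathcal E_j$ anticommutes with $d$. It induces the inverse of the connecting map, because $d(\la_jv/f_j)=v$ in the localized complex when $v$ is a cycle.

The composition of the connecting maps is natural in $M$ and does not involve the $\la_i$. It is obtained by applying the functor $H(M\ot-)$, which is defined on $D^b(R)$, to the morphism $\mathcal E[-n]\to R$. So it does not depend on $f$.
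\end{proof}

\subsection{The trace of a semilinear operator}

Let $(C,d)$ be an admissible complex with underlying module $U\ot R$. An even chain map $\phi:g^*C\to C$ gives the $k$-linear chain endomorphism $\phi_*(c)=\phi\,g(c)$ of $C$. The next formula holds for every $g$. Applied to $C=\Homb(A,B)$, it computes the Lefschetz number whenever $\Hom(A,B)$ is finite-dimensional.

\begin{prop}\label{trace-prop}
For any system of parameters $f$ and homotopies $\la_i$ on $C$ as above,
$$\str(\phi_*,H(C))=\Res\begin{bmatrix}\str(\phi\,\De_1d\cdots\De_nd\,\la_n\cdots\la_1)\,dx\\ f_1,\ldots,f_n\end{bmatrix}.$$
\end{prop}

\begin{proof}
We construct a chain map of finite rank that induces the identity on $H(C)$. Consider \eqref{Ej-eq} for the system $(x_1,\ldots,x_n)$. Then $\mathcal E_j$ consists of finite sums of monomials with negative exponents in the first $j$ variables, which we rename $y_1,\ldots,y_j$, with coefficients in $k[[x_{j+1},\ldots,x_n]]$. Separating the negative and non-negative powers of the $j$-th variable splits \eqref{Ej-eq} over $k$. The connecting map is therefore induced by
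$$\rho_j:C\ot\mathcal E_j\to C\ot\mathcal E_{j-1},\qquad\rho_j(v)=(dv)_+,$$
where $(\cdot)_+$ keeps the non-negative powers of that variable. Since $d^2=0$, the map $\rho_j$ anticommutes with $d$.

In one variable, for $a\ge0$ and $b>0$, we have
$$(x^{a-b})_+=\Res_y\Bigl(\frac{x^a-y^a}{x-y}\,y^{-b}\Bigr).$$
Hence $\rho_j(v)=\Res_{y_j}(\De_jd(x,y)\,v)$. As $\De_jd(x,y)$ does not involve $y_{j+1},\ldots,y_n$, it follows that
$$\rho_1\cdots\rho_n(v)=\Res_y\bigl(\De_1d(x,y)\cdots\De_nd(x,y)\,v\bigr).$$
By Lemma \ref{iota-lem}, the operator $\Pi(c)=\rho_1\cdots\rho_n[\la_n\cdots\la_1c/f]$ is an even chain map inducing the identity on $H(C)$.

Choose $N$ and a matrix $S$ with $(x_1^N,\ldots,x_n^N)=Sf$. Then
$$\phi_*\Pi(c)=\Res_y\frac{Q(x,y)\,c(y)}{(y_1\cdots y_n)^N},$$
where
$$Q(x,y)=\det S(y)\cdot\phi(x)\,\De_1d(g(x),y)\cdots\De_nd(g(x),y)\,\la_n(y)\cdots\la_1(y).$$
This operator factors through $C/(x_1^N,\ldots,x_n^N)C$, so it has finite rank. We compute its supertrace using the monomials $x^I$ with $0\le I_j<N$. The result is the sum of the coefficients of the monomials $x^Iy^{I'}$ in $\str Q(x,y)$ for which $I_j+I'_j=N-1$ for all $j$. This is the coefficient of $(x_1\cdots x_n)^{N-1}$ in $\str Q(x,x)$, which is the asserted residue. Finally, an even chain map of finite rank has the same supertrace on a complex as on its cohomology.
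\end{proof}

\section{Lefschetz formulas}

\subsection{Boundary-bulk maps}

For a matrix factorization $E=(U\ot R,\de)$ of $w$ define
\begin{align*}
\tau&:\Homb(g^*E,E)\to K^+,&\tau(\gamma)&=\str(\gamma P_E),\\
\tau'&:\Homb(E,g^*E)\to K^-,&\tau'(\gamma')&=\str(P_E^{-1}\gamma').
\end{align*}

\begin{lem}\label{chain-lem}
Both $\tau$ and $\tau'$ are even $R$-linear chain maps.
\end{lem}

\begin{proof}
Put $\de_i=\de(x_1,\ldots,x_i,g(x_{i+1}),\ldots,g(x_n))$, so that $\de_0=g(\de)$ and $\de_n=\de$. The definition of $\De_i$ and the equation $\de^2=w$ give
$$\de_i-\de_{i-1}=(x_i-g(x_i))\De_i\de,\qquad\de_{i-1}\cdot\De_i\de+\De_i\de\cdot\de_i=\De_iw.$$
Hence the even element $P_i=1+\theta_i\De_i\de$ satisfies
$$P_i\de_i-\de_{i-1}P_i=d_gP_i+\De_iw\cdot\theta_iP_i.$$
Multiply this by $P_1\cdots P_{i-1}$ on the left and by $P_{i+1}\cdots P_n$ on the right, and sum over $i$. For $P=P_E$ we obtain the first of the identities
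$$(d_g+\eta)P=P\de-g(\de)P,\qquad(d_g-\eta)P^{-1}=P^{-1}g(\de)-\de P^{-1}.$$
The second follows from $d_g(P^{-1})=-P^{-1}(d_gP)P^{-1}$. Since the supertrace kills commutators, we get
\begin{align*}
(d_g+\eta)\tau(\gamma)&=\str\bigl((\de\gamma-(-1)^{|\gamma|}\gamma\,g(\de))P\bigr),\\
(d_g-\eta)\tau'(\gamma')&=\str\bigl(P^{-1}(g(\de)\gamma'-(-1)^{|\gamma'|}\gamma'\de)\bigr).
\end{align*}
This is the assertion.
\end{proof}

The complex $C=\Homb(A,B)$ is a matrix factorization of $0$, so it has its own map $\tau_C:\Homb(g^*C,C)\to(\La,d_g)$. For $X\in\La\ot\End(U_B)$ and $Y\in\La\ot\End(U_A)$, let $X\star Y$ be the operator $c\mapsto(-1)^{|Y||c|}XcY$. This operation gives an isomorphism of complexes
\begin{equation}\label{star-eq}
\Homb(g^*B,B)\ot_R\Homb(A,g^*A)\xrightarrow{\ \sim\ }\Homb(g^*C,C).
\end{equation}

\begin{lem}\label{mult-lem}
One has $\tau_C(\gamma\star\gamma')=\tau(\gamma)\,\tau'(\gamma')$.
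\end{lem}

\begin{proof}
The differential of $C$ is $d=\de_B\star1-1\star\de_A$. Since $\theta_i^2=0$,
$$1+\theta_i\De_id=(1+\theta_i\De_i\de_B)\star(1+\theta_i\De_i\de_A)^{-1}.$$
Composing these operators gives $P_C=P_B\star P_A^{-1}$. Therefore
$$(\gamma\star\gamma')P_C=(\gamma P_B)\star(P_A^{-1}\gamma'),$$
and it remains to use $\str(X\star Y)=\str(X)\str(Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{main-thm}}

On $K^+$ we have
$$[d_g+\eta,\theta_j]=x_j-g(x_j),\qquad[d_g+\eta,\pa/\pa\theta_j]=\De_jw.$$
So $L_i$ is a homotopy for $f_i$, and $K^+$ is admissible. The same holds for $K^-$, after changing the sign of the $b_{ij}$. Multiplication is a chain map $K^+\ot_RK^-\to(\La,d_g)$, and $\int$ vanishes on the image of $d_g$. Hence
$$\langle b,a\rangle_g=\Res\int\iota(b)\,a$$
is well defined on cohomology, and it is independent of the choices by Lemma \ref{iota-lem}. The form $\int ba$ identifies $K^+$ with the $R$-dual of $K^-$, up to a shift. By Matlis duality the residue then identifies $H(K^+\ot\mathcal E)$ with the $k$-dual of $H(K^-)$. Since $\iota$ is bijective, the pairing is perfect.

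The elements $\tau(\beta)$ and $\tau'(\alpha)$ are cycles by Lemma \ref{chain-lem}. Put $\phi=\beta\star\alpha$, so that $\phi_*=(g^*,\alpha,\beta)_*$. Choose homotopies $\la_i$ on $C$ for some system of parameters. They act by composition on $\Homb(g^*C,C)$, so this complex is admissible. The term of top degree in $P_C$ is $\theta_n\cdots\theta_1\,\De_1d\cdots\De_nd$, and $\phi P_C$ is even. Thus
$$\int\tau_C(\la_n\cdots\la_1\phi)=\int\str(\phi P_C\la_n\cdots\la_1)=\str(\phi\,\De_1d\cdots\De_nd\,\la_n\cdots\la_1).$$
Proposition \ref{trace-prop} now reads
$$\str(\phi_*,H(C))=\Res\int\tau_C(\iota(\phi)).$$

By \eqref{star-eq} and Lemma \ref{mult-lem}, the map $\tau_C$ factors as
$$\Homb(g^*C,C)\xrightarrow{\ \tau\ot\tau'\ }K^+\ot_RK^-\longrightarrow(\La,d_g).$$
The first two complexes are admissible, so $\iota$ commutes with $\tau\ot\tau'$. On $K^+\ot_RK^-$ we may compute $\iota$ with the homotopies $L_i\ot1$. We obtain
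$$\Res\int\tau_C(\iota(\phi))=\Res\Bigl[\int\bigl(L_n\cdots L_1\tau(\beta)\bigr)\tau'(\alpha)\Big/f\Bigr]=\langle\tau(\beta),\tau'(\alpha)\rangle_g.\qed$$

\subsection{A closed formula}

\begin{cor}\label{closed-cor}
Keep the assumptions of Theorem \ref{main-thm}. Suppose that $g(x_i)=x_i$ for $i>r$, and that the elements $s_i=x_i-g(x_i)$, $i\le r$, form a regular sequence. Then the supertrace of $(g^*,\alpha,\beta)_*$ equals
$$\Res\begin{bmatrix}\str(\beta\,\pa_{r+1}\de_B\cdots\pa_n\de_B)\,\str(\pa_n\de_A\cdots\pa_{r+1}\de_A\,\alpha)\,dx\\ s_1,\ldots,s_r,\ \pa_{r+1}w,\ldots,\pa_nw\end{bmatrix}.$$
In particular, it vanishes if $\alpha,\beta$ are even and $n-r$ is odd.
\end{cor}

The hypothesis holds with $r=n$ at any isolated fixed point. It also holds for every linear $g$, in any characteristic: take for $x_{r+1},\ldots,x_n$ a basis of the invariant linear forms.

\begin{proof}
For $i>r$ we have $\De_i=\pa_i$. Write $\eta=\eta_1+\eta_2$, where $\eta_1$ collects the terms with $i\le r$. Then $\eta_1$ is a $1$-cycle in the Koszul complex of $s_1,\ldots,s_r$, so
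$$\eta_1=d_g\sum_{i<j\le r}h_{ij}\theta_i\theta_j$$
for some $h_{ij}\in R$. In particular $\De_iw\in(s_1,\ldots,s_r)$ for $i\le r$. Hence $J$ is generated by the sequence $f=(s_1,\ldots,s_r,\pa_{r+1}w,\ldots,\pa_nw)$. If $J=R$ both sides vanish, so we may assume that $f$ is a system of parameters.

The unit $e=\prod(1+h_{ij}\theta_i\theta_j)$ satisfies $d_ge=\eta_1e$. So multiplication by $e^{\pm1}$ identifies $K^\pm$ with $(\La,d_g\pm\eta_2)$, which is a Koszul complex on the regular sequence $f$. Put $m=n-r$ and $\omega=\theta_n\cdots\theta_{r+1}$. It follows that taking the coefficient of $\omega$ gives an isomorphism $H(K^\pm)\simeq R/J$, and that all classes have representatives $b=b_0e^{-1}\omega$ and $a=a_0e\,\omega$ with $a_0,b_0\in R$.

Take $L_i=\theta_i$ for $i\le r$ and $L_i=\pa/\pa\theta_i$ for $i>r$. Then
$$L_n\cdots L_1b=(-1)^{mr+\binom m2}b_0\,\theta_r\cdots\theta_1,\qquad\text{so}\qquad\langle b,a\rangle_g=(-1)^{\binom m2}\Res[a_0b_0/f].$$
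The coefficients of $\omega$ in $\tau(\beta)$ and $\tau'(\alpha)$ are
$$(-1)^m\str(\beta\,\pa_{r+1}\de_B\cdots\pa_n\de_B)\quad\text{and}\quad(-1)^{m+\binom m2}\str(\pa_n\de_A\cdots\pa_{r+1}\de_A\,\alpha).$$
Both vanish unless $|\alpha|\equiv m \pmod 2$. The signs cancel, and the formula follows.
\end{proof}

\begin{ex}
The vanishing for fixed loci of odd dimension, proved in \cite{P} for diagonal symmetries, does not extend to all $g$. Take $w=x_1x_2$ and $u=1+x_1$, and let $g(x_1)=ux_1$, $g(x_2)=u^{-1}x_2$. The fixed scheme is a line with an embedded point. Let
$$A=B,\qquad\de=\begin{pmatrix}0&x_1\\x_2&0\end{pmatrix},\qquad\beta=\alpha^{-1}=\operatorname{diag}(1,u).$$
Then $\tau(\beta)=1-u+\theta_2\theta_1$ and $\tau'(\alpha)=1-u^{-1}+u^{-1}\theta_2\theta_1$. With $L_i=\pa/\pa\theta_i$ the pairing is $\Res[-u^{-1}/u^{-1}x_2,\,x_1]=1$. This is indeed the trace on $\Hom(A,A)=k$.
\end{ex}

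\subsection{Regular local rings}\label{local-sec}

\begin{proof}[Proof of Theorem \ref{local-thm}]
We have $(1-\Gamma)x=x-g(x)$. Multiplying by the adjugate matrix gives $\mg\cdot\det(1-\Gamma)\subset I_g$.

For the identity we use a d\'evissage. Let $M$ be a finitely generated $R$-module with a $g$-semilinear operator $\psi$, and let $F\to M$ be a finite free resolution. Then $\psi$ lifts to a chain map $g^*F\to F$, uniquely up to homotopy. Denote by $\ell(M)\in R/I_g$ the supertrace of the lift. The differentials of $F$ and $g^*F$ agree modulo $I_g$, so $\ell(M)$ is independent of the lift and of $F$. It is additive in short exact sequences compatible with the operators: take a degreewise split exact sequence of resolutions and a lift preserving the subcomplex.

Apply this to the terms, cycles and boundaries of $C=\Homb(A,B)$, with the operator defined by $\phi=\beta\star\alpha$. We get
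$$\str(\alpha)\str(\beta)=\str(\phi)=\ell(C^0)-\ell(C^1)=\ell(H^0(C))-\ell(H^1(C)).$$
The $\mg$-adic filtration of $H(C)$ is preserved by the operator. Each of its quotients is a $k$-vector space $W$ with a $k$-linear operator $\psi$. We resolve $W$ by a sum of Koszul complexes of $x_1,\ldots,x_n$, and lift $\psi$ using the exterior powers of $\Gamma$. This gives $\ell(W)=\tr(\psi)\det(1-\Gamma)$, and the identity follows.

Suppose now that $g$ fixes a subring mapping onto $k$. Modulo any power of $\mg$, each element of $R$ is a polynomial in the $x_i$ with coefficients in this subring. By Krull's intersection theorem, $I_g$ is then generated by the $x_i-g(x_i)$. If $R/I_g$ has finite length, these elements form a regular sequence. Wiebe's lemma \cite[\S2.3]{BH} says that for regular sequences $y=Sx$ one has $(y):\det S=(x)$. Hence $\det(1-\Gamma)\notin I_g$.
\end{proof}

\begin{ex}
Let $k$ have odd characteristic $p$, and let $g$ act on $k[[x,y]]$ by $x\mapsto x/(1+x)$, $y\mapsto y/(1+y)$. It has order $p$, and $I_g=(x^2,y^2)$. The series $\nu(x)=x^p/(1-x^{p-1})$ is invariant, so $w=\nu(x)-\nu(y)$ is an invariant isolated singularity.

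Let $A=B$ be the factorization $w=(x-y)h$. We have $g(x-y)=u\cdot(x-y)$ with $u^{-1}=(1+x)(1+y)$, so we can take $\beta=\alpha^{-1}=\operatorname{diag}(1,u)$. The numerator and the denominator of \eqref{P-eq} both vanish. But modulo $I_g$,
$$\str(\alpha)\str(\beta)=-2xy,\qquad\det(1-\Gamma)=xy,$$
so the supertrace is $-2$. Indeed, $g$ acts unipotently on $\Hom(A,A)=k[[x]]/(\nu'(x))$, which has dimension $2p-2$.
\end{ex}

\begin{rem}
We have no formula for non-isolated fixed points in mixed characteristic, and the obvious analog of Theorem \ref{main-thm} is false there. For $R=\Z_p[[x]]$, $w=px$ and $g=\id$, the complexes $K^\pm$ formed over $\Z_p$ have only odd cohomology. Yet the factorization $A=(p,x)$ has $\Hom(A,A)=\mathbb F_p$ in even degree.
\end{rem}

\section{Divisibility}

\subsection{Cyclic groups of prime power order}

We use equivariant topological $K$-theory, in particular the Thom isomorphism \cite{Seg}. A space is $(-1)$-connected if it is nonempty, and $(-2)$-connectedness is no condition.

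\begin{lem}\label{top-lem}
Let $P$ be a cyclic group of order $p^r$, and let $P_j$ be its subgroup of order $p^j$. Let $Y$ be a $P$-space such that $Y^{P_j}$ is $(m_j-2)$-connected, where $m_0\ge m_1\ge\cdots\ge m_r\ge0$. Let $U_0,U_1$ be representations of $P$ such that $Y\times U_0$ and $Y\times U_1$ are isomorphic equivariant bundles. Then $[U_0]-[U_1]$ is divisible in $R(P)$ by $\prod_{j=0}^r\Phi_{p^j}(T)^{\lceil m_j/2\rceil}$.
\end{lem}

\begin{proof}
Put $m=m_0$. Choose subgroups $H_1\supset\cdots\supset H_m$ of $P$ such that $H_i\supset P_j$ exactly when $i\le m_j$. Consider the joins
$$X_s=(P/H_1)*\cdots*(P/H_s),\qquad X_0=\emptyset.$$
A cell of $X_m$ with stabilizer $P_j$ lies in $X_{m_j}$, so it has dimension at most $m_j-1$. Hence we can construct an equivariant map $X_m\to Y$, one orbit of cells at a time. Therefore $[U_0]-[U_1]\in\mathcal I_m$, where
$$\mathcal I_s=\ker\bigl(R(P)\to K^0_P(X_s)\bigr).$$

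Clearly $\mathcal I_{s+1}\subset\mathcal I_s$. Let $\chi_i=T^{|H_i|}$, a character with kernel $H_i$. We claim that
\begin{equation}\label{step-eq}
\mathcal I_{s+1}=(1-\chi_{s+1})\,\mathcal I_s\qquad\text{for even }s.
\end{equation}
Let $\Sigma_s$ be the cofiber of $(X_s)_+\to S^0$, so that $\mathcal I_s$ is the image of $\widetilde K^0_P(\Sigma_s)\to R(P)$. Then $\Sigma_s$ is the smash product of the unreduced suspensions $\Sigma(P/H_i)$, $i\le s$. Nonequivariantly it is a wedge of $s$-spheres, up to homotopy.

Write $H=H_{s+1}$ and $\chi=\chi_{s+1}$. The representation sphere $S^\chi$ contains $\Sigma(P/H)$ as the union of the rays through the roots of unity of order dividing $|P/H|$. The complement is one orbit of $2$-cells with stabilizer $H$. Smashing with $\Sigma_s$, we get an exact sequence
$$\widetilde K^0_P(\Sigma_s\wedge S^\chi)\to\widetilde K^0_P(\Sigma_{s+1})\to\widetilde K^1_H(\Sigma_s\wedge S^2).$$
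The group $H$ acts trivially on $\Sigma_s$, and $s$ is even. So the last term is $R(H)\ot\widetilde K^1(\Sigma_s)=0$. Thus $\mathcal I_{s+1}$ is the image of $\widetilde K^0_P(\Sigma_s\wedge S^\chi)$ in $R(P)$, and the Thom isomorphism gives \eqref{step-eq}.

By induction, $\mathcal I_m$ is contained in the ideal generated by the product of the $1-\chi_i$ over odd $i\le m$. The factor $\Phi_{p^j}(T)$ occurs in $1-T^{|H_i|}$ exactly when $i\le m_j$. There are $\lceil m_j/2\rceil$ odd indices with this property.
\end{proof}

\subsection{Proof of Theorem \ref{div-thm}}

We choose coordinates in which $G$ acts linearly, on a vector space $V$. Every equivariant matrix factorization then has the form $(U\ot R,\de)$, where $U=U_0\oplus U_1$ is a representation and $\de$ is an equivariant formal map. Its class is $\xi=[U_0]-[U_1]$.

Both parts can be checked after localizing at each maximal ideal $\qg$ of $R(G)$. Let $p$ be the residue characteristic of $\qg$, and let $e$ be the order of $T$ modulo $\qg$. Write $N=p^rN'$ with $p\nmid N'$. Then $e\mid N'$, and for $d\mid N$,
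\begin{equation}\label{unit-eq}
\Phi_d(T)\in\qg\quad\text{if and only if}\quad d=ep^j\text{ for some }j.
\end{equation}
In particular $T^{ep^r}=1$ in $R(G)_\qg$. So this ring is also a localization of $R(G_{ep^r})$.

\smallskip
(i) The Jacobian ideal of $w|_{V^{G_d}}$ is the restriction of the Jacobian ideal of $w$, since the derivatives in the non-invariant directions vanish on $V^{G_d}$. This shows that $c_d=n_d$ for an isolated singularity. Restriction to a linear subspace cannot increase the height of a proper ideal, so it also shows that $c_d\le c_{d'}$ when $d'\mid d$.

The data are defined over a countable subfield of $k$, so we may take $k=\C$. By the equivariant Artin approximation theorem \cite{BM}, an equivariant formal solution of a system of analytic equations can be approximated to any order by equivariant convergent solutions. We apply this to the equation $\de^2=w\cdot\id$ in the unknowns $(\de,w)$. The class $\xi$ is unchanged. The heights $c_d$ do not drop under a close enough approximation. Indeed, the Jacobian ideal on $V^{G_d}$ together with $n_d-c_d$ suitable linear forms contains a power of the maximal ideal, and this persists by Nakayama's lemma. So we may assume that $\de$ and $w$ converge.

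Let $F$ be the Milnor fiber of $w$ in a small invariant ball. Then $F^{G_d}$ is the Milnor fiber of $w|_{V^{G_d}}$. The theorem of Kato and Matsumoto \cite{KM} states that the Milnor fiber of a nonconstant holomorphic germ whose critical locus has codimension $c$ is $(c-2)$-connected. Hence $F^{G_d}$ is $(c_d-2)$-connected. Since $w\ne0$ on $F$, the matrix $\de$ gives an equivariant isomorphism $F\times U_0\to F\times U_1$.

Now fix $\qg$, and put $P=G_{p^r}$ and $Y=F^{G_e}$. Write
$$\xi|_{G_e\times P}=\sum_\psi\psi\ot\xi_\psi,$$
where $\psi$ runs over the characters of $G_e$ and $\xi_\psi\in R(P)$. Over $Y$, the isomorphism $\de$ preserves the $G_e$-isotypic components. So Lemma \ref{top-lem} applies to each $\xi_\psi$, with $m_j=c_{ep^j}$. The character $T^e$ of $G_e\times P$ is trivial on $G_e$ and faithful on $P$. Therefore $\xi|_{G_e\times P}$ is divisible by
$$\prod_j\Phi_{p^j}(T^e)^{\lceil c_{ep^j}/2\rceil}.$$
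Since $\Phi_{ep^j}(T)$ divides $\Phi_{p^j}(T^e)$, \eqref{unit-eq} shows that the required divisibility holds in $R(G)_\qg$.

\smallskip
(ii) By (i), it is enough to construct, for each $\qg$, a class that generates the stated ideal in $R(G)_\qg$. Let $x_i$ have character $T^{a_i}$, so that $n_d=\#\{i:d\mid a_i\}$. Number the variables so that, for every $j\le r$, we have $ep^j\mid a_i$ exactly when $i\le n_{ep^j}$.

For each odd $i<n_e$ we can choose $b>0$ with $ba_{i+1}\equiv N'a_i\pmod N$, because $\gcd(a_{i+1},p^r)$ divides $a_i$. Choose also positive integers $a'\equiv-N'$ and $b'\equiv-b$ modulo $N$. Put
$$h_i=x_i^{N'}+x_{i+1}^b,\qquad h_i'=x_i^{a'}+2x_{i+1}^{b'}.$$
These are semi-invariants with inverse characters. Each defines a reduced plane curve. They have no common branch, since on such a branch $x_i^{N'b'-a'b}=\pm2^{-b}$, which is impossible. Hence $h_ih_i'$ is an invariant isolated singularity in $x_i,x_{i+1}$. For each variable $x_i$ not used in these pairs, put $h_i=x_i$ and $h_i'=x_i^{2N-1}$.

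Then $w=\sum h_ih_i'$ is an invariant isolated singularity. Let $A$ be the tensor product of the factorizations $(h_i,h_i')$. Up to a unit, $[A|_0]$ is the product of the elements $1-\psi_i$, where $\psi_i$ is the character of $h_i$. For $i>n_e$ this factor is invertible at $\qg$. For odd $i\le n_e$ the character $\psi_i$ is $T^{a_i}$ or $T^{N'a_i}$. In both cases, by \eqref{unit-eq}, the factor generates in $R(G)_\qg$ the same ideal as
$$\prod_{j\le r,\ i\le n_{ep^j}}\Phi_{ep^j}(T).$$
So $[A|_0]$ generates the same ideal of $R(G)_\qg$ as $\prod_j\Phi_{ep^j}(T)^{\lceil n_{ep^j}/2\rceil}$, as required.\qed

\begin{ex}\label{nine-ex}
Let $\zeta$ be a primitive ninth root of unity, let $t=(\zeta^3,\zeta^3,\zeta^3,\zeta)$, and let $v$ be the $(1-\zeta)$-adic valuation. Let $A$ be an equivariant matrix factorization of an invariant isolated singularity. The denominator of \eqref{P-eq} has valuation $10$, so the argument of \cite{P} gives $v(\str(t,A|_0))\ge5$. Here $n_1=4$, $n_3=3$ and $n_9=0$. Theorem \ref{div-thm} shows that the smallest possible valuation is $v(\Phi_1(\zeta)^2\Phi_3(\zeta)^2)=6$.
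\end{ex}

\begin{cor}\label{Hilb-cor}
Let $k$ be algebraically closed of characteristic zero, and grade $k[x_1,\ldots,x_n]$ by $\deg x_i=a_i>0$. Let $M$ be a finitely generated graded module annihilated by a weighted homogeneous polynomial $w\in\mg^2$ of degree $N$. Define the numbers $c_d$ using the action of $\mu_N$. Then the Hilbert series of $M$ satisfies
$$H_M(T)\prod_i(1-T^{a_i})\in\Bigl(T^N-1,\ \prod_{d\mid N}\Phi_d(T)^{\lceil c_d/2\rceil}\Bigr)\subset\Z[T^{\pm1}].$$
\end{cor}

\begin{proof}
A finite graded free resolution of $M$ carries a system of homogeneous higher homotopies for $w$ \cite[Thm.\ 7.1]{Eis}. Their sum with the differential makes the resolution a $\mu_N$-equivariant matrix factorization of $w$. The class of its fiber is the left-hand side modulo $T^N-1$. Now apply Theorem \ref{div-thm}(i).
\end{proof}

For the standard grading, even $N$ and a smooth projective hypersurface, setting $T=-1$ recovers the divisibility of the multiplicity polynomial proved in \cite{P}. For Ulrich modules on smooth hypersurfaces, the resulting divisibility of the rank is due to \cite{DRV}.

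\begin{rem}
We have proved Theorem \ref{div-thm} only in characteristic zero. Like the result of \cite{P}, it bounds the rank of $A$ only when $[A|_0]\ne0$. So it does not settle the Buchweitz--Greuel--Schreyer conjecture on the ranks of arbitrary matrix factorizations.
\end{rem}

\end{document}
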